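\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}

\def\R{\mathbb R}
\def\wt{\operatorname{wt}}

\begin{document}

\title[Energy integrals on symmetric bodies]{Energy integrals on symmetric convex bodies and spherical embeddings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $K\subset\R^n$ be a convex body invariant under permutations and sign changes of the coordinates. For all $1\le r\le 2$ and $0<p<r$ we determine, up to constants depending only on $p$ and $r$, the quantity
$$
\sup\int_K\int_K\|x-y\|_r^p\,d\mu(x)d\mu(y),
$$
where $\mu$ ranges over the signed measures of mass one. This gives the order of growth for every ball $B_q^n$, $1\le q\le\infty$. When $r<2$ there is a phase transition at $q=r$, where the order is $(n/\log n)^{p/r}$.

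As a consequence we find the order of the least radius of a Hilbert sphere that contains an isometric copy of the snowflake $(K,d_r^\alpha)$.
\end{abstract}

\maketitle

\section{Introduction}

Integrals of the type
$$
\int_K\int_K d(x,y)^p\,d\mu(x)d\mu(y),\qquad p>0,
$$
measure how widely a distribution of mass is spread over a metric space $(K,d)$. Their maximization was studied by Bj\"orck \cite{Bjo} for positive measures and by Alexander and Stolarsky \cite{AS} for signed measures. This note concerns the dependence of the signed problem on the dimension.

Write $d_r(x,y)=\|x-y\|_r$, and let $I_p(\mu,d_r)$ be the integral above for $d=d_r$. The \emph{$p$-maximal energy} of a compact set $K\subset\R^n$ is
$$
M_p(K,d_r)=\sup I_p(\mu,d_r),
$$
the supremum being over finite signed Borel measures on $K$ with $\mu(K)=1$. We put $\mathfrak m_p=M_p([-1,1],d_2)$. The unit ball of $\ell_q^n$ is $B_q^n$, and $1/q+1/q'=1$.

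Hinrichs, Nickolas and Wolf \cite{HNW} computed $M_1(B_2^n,d_2)$. Carando, Galicer and Pinasco \cite{CGP} extended their formula to ellipsoids and to $0<p<2$. They also proved that, for $0<p<r$,
\begin{equation}\label{known}
M_p(B_q^n,d_r)^{1/p}\asymp
\begin{cases}
n^{1/r}&\text{if } q=2,\ 1\le r\le2,\\
n^{1/q'}&\text{if } r=2,\ 1<q\le 2.
\end{cases}
\end{equation}
Their upper bounds come from averaging the widths of the body against an $r$-stable measure, and their lower bounds come from inscribed ellipsoids. For other parameters these methods leave gaps. If $r=2$ and $q>2$, they place $M_p^{1/p}$ between $n^{1/2}$ and $n^{1/q'}$. If $q,r<2$, they place it between $n^{1/r+1/2-1/q}$ and $n^{1/r}$.

The case $p=1$ has since reappeared in connection with magnitude. Meckes \cite{Mec} bounded the small-scale growth of the magnitude of a Euclidean convex body by its mean width and by inscribed balls, and Roff and Willerton \cite{RW} conjecture that this rate of growth equals $M_1$. Finch \cite{Fin} studies low-dimensional examples. We know of no work that closes the gaps above.

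Call $E=(\R^n,\|\cdot\|_E)$ \emph{symmetric} if its norm is invariant under permutations and sign changes of the coordinates. We solve the problem for the unit ball $B_E$ of every such space. Our main result, Theorem~\ref{main}, states that for $1\le r<2$ and $0<p<r$,
$$
M_p(B_E,d_r)^{1/p}\asymp\frac{n^{1/r}}{\big\|(k^{-1/r})_{k=1}^n\big\|_E},
$$
with constants independent of $n$ and $E$. Thus the energy is governed by the largest weak-$\ell_r$ ball inside $B_E$. For $r=2$ the answer has a different form: by Theorem~\ref{euclid},
$$
M_p(B_E,d_2)^{1/p}\asymp\big\|\big(\sqrt{\log(en/k)}\big)_{k=1}^n\big\|_{E'}.
$$
Corollary~\ref{balls} then completes \eqref{known}. In particular, for $p<r<2$,
$$
M_p(B_q^n,d_r)^{1/p}\asymp
\begin{cases}
n^{2/r-1/q}&\text{if }1\le q<r,\\
(n/\log n)^{1/r}&\text{if }q=r,\\
n^{1/r}&\text{if }r<q\le\infty.
\end{cases}
$$
For $q\le r$, neither of the two bounds of \cite{CGP} has the right order. At the endpoint $p=r<2$, Proposition~\ref{endpoint} gives the exact value for every convex body. For $p<r$ we do not obtain sharp constants, nor a formula for bodies without symmetry.

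\medskip

By Schoenberg's theory \cite{Sch}, the snowflake $(\R^n,d_r^\alpha)$ embeds isometrically in Hilbert space when $2\alpha\le r\le2$. Alexander and Stolarsky discovered that the maximal energy determines the smallest sphere on which the image of a compact set can lie. Following \cite{CGP}, we use this link in Theorem~\ref{radius} to estimate that radius. For instance, $(B_1^n,d_1^\alpha)$ needs a sphere of radius of order $(n/\log n)^\alpha$ when $\alpha<1/2$.

\section{Energy integrals: statements and proofs}

The letters $c,C$ denote positive constants that depend at most on $p$ and $r$, and $A\asymp B$ means $cB\le A\le CB$. We write $x_1^*\ge\dots\ge x_n^*$ for the decreasing rearrangement of $|x_1|,\dots,|x_n|$.

\subsection{Energy integrals for the $\ell_r$-distance, $1\le r<2$}

\begin{theorem}\label{main}
Let $1\le r<2$ and $0<p<r$. For every $n$ and every symmetric space $E=(\R^n,\|\cdot\|_E)$,
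$$
M_p(B_E,d_r)^{1/p}\asymp\frac{n^{1/r}}{\big\|(k^{-1/r})_{k=1}^n\big\|_E}.
$$
\end{theorem}

Throughout this subsection we set
$$
\beta=\frac pr,\qquad \gamma=\frac{2+r}{4},\qquad v_k=\Big(\frac nk\Big)^{1/r}\quad(1\le k\le n).
$$
Note that $0<\beta<1$ and $r/2<\gamma<1$. The theorem follows from two estimates that involve no convexity.

\begin{proposition}\label{lower}
The set $W_n=\{x\in\R^n: x_k^*\le v_k\text{ for all }k\}$ satisfies $M_p(W_n,d_r)\ge c\,n^{2\beta}$.
\end{proposition}

\begin{proposition}\label{upper}
Let $X\subset\R^n$ be compact. Suppose that for each $x\in X$ there is $m\in\{1,\dots,n\}$, which may depend on $x$, such that
\begin{equation}\label{hyp}
\sum_{k\le m}(x_k^*)^\gamma\le m\,v_m^\gamma .
\end{equation}
Then $M_p(X,d_r)\le C n^{2\beta}$.
\end{proposition}

Both proofs begin with Schoenberg's reduction to positive definite kernels. For $t>0$ let $\varrho_t$ be the stable density whose characteristic function is $k_t(x)=e^{-t|x|^r}$. On signed measures consider the Hilbertian norm
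$$
\|\mu\|_t^2=\iint e^{-t\|x-y\|_r^r}d\mu(x)d\mu(y)=\int_{\R^n}|\widehat\mu(\xi)|^2\prod_i\varrho_t(\xi_i)\,d\xi .
$$
Its inner product is multiplicative on tensor products, and $\|\mu*\nu\|_t\le\|\mu\|_{TV}\|\nu\|_t$. Since $u^\beta=c_\beta\int_0^\infty(1-e^{-tu})t^{-1-\beta}dt$, every compactly supported $\mu$ of mass one satisfies
\begin{equation}\label{subord}
I_p(\mu,d_r)=c_\beta\int_0^\infty\big(1-\|\mu\|_t^2\big)\,t^{-1-\beta}\,dt .
\end{equation}

For the lower bound we need a polynomial that drops quickly from the value $1$ and then keeps decaying. The product of cosines used below is a classical device of Ingham type; compare \cite{Ing}.

\begin{lemma}\label{poly}
For each integer $N\ge1$ there is a real polynomial $Q$ of degree at most $6N$, with $Q(0)=1$ and $|Q(z)|\le e^{9N\sqrt{|z|}}$ on $\mathbb C$, such that for $0<t\le1$ and $k\ge0$,
\begin{align}
Q(t)^2&\le1-c\min(1,N^2t),\label{Qa}\\
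|Q^{(k)}(t)|&\le C\big(CN\min(N,t^{-1/2})\big)^k e^{-cNt^{2/3}}.\label{Qb}
\end{align}
\end{lemma}

\begin{proof}
Put $n_l=\lfloor N2^{-4l/3}\rfloor$, so that $\sum_{l\ge0}2^ln_l\le5N$, and define
$$
Q(1-\cos\theta)=\Big(\frac1{2N+1}\sum_{|k|\le N}e^{ik\theta}\Big)\prod_{l\ge0}\cos(2^l\theta)^{n_l}.
$$
For real $|\theta|\le\pi$, the square of the first factor is at most $1-c\min(1,N^2\theta^2)$. This gives \eqref{Qa}. If $z=1-\cos\theta$ with $\theta$ complex, then $|z|=2|\sin(\theta/2)|^2\ge(\operatorname{Im}\theta)^2/2$. Hence $|Q(z)|\le e^{6N|\operatorname{Im}\theta|}\le e^{9N\sqrt{|z|}}$.

We claim that
\begin{equation}\label{Qc}
|Q(z)|\le C\exp\big(CN|z-t|/\sqrt t-cNt^{2/3}\big)\qquad(z\in\mathbb C).
\end{equation}
If $|z-t|\ge t/2$, then both $\sqrt{|z|}$ and $t^{2/3}$ are at most $3|z-t|/\sqrt t$, and the claim follows from the previous bound. Otherwise write $t=1-\cos\theta$ with $0<\theta\le\pi/2$. On the disc $|z-t|\le t/2$ the inverse of $1-\cos$ has derivative of modulus $|z(2-z)|^{-1/2}\le2/\sqrt t$. So $z=1-\cos(\theta+w)$ with $|w|\le2|z-t|/\sqrt t$. For real $a$ and complex $u$,
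$$
|\cos(a+u)|\le|\cos a|+e^{|u|}-1\le\exp\big(2|u|-\tfrac12\sin^2a\big).
$$
Therefore $|Q(z)|\le\exp\big(12N|w|-\frac12\sum_ln_l\sin^2(2^l\theta)\big)$. The index $l$ with $\pi/4<2^l\theta\le\pi/2$ has $n_l\ge cNt^{2/3}-1$, and \eqref{Qc} follows.

Taking $z=t$ gives \eqref{Qb} for $k=0$. For $k\ge1$ apply Cauchy's estimate on a circle centred at $t$. If $t\ge N^{-2}$, use radius $k\sqrt t/N$ and \eqref{Qc}. If $t<N^{-2}$, use radius $k/N^2$ and the bound $e^{9N\sqrt{|z|}}$, noting that $Nt^{2/3}\le1$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{lower}]
For bounded $n$ a two-point measure suffices, so let $n$ be large. We encode measures by polynomials. We start from a measure on a large cube and push it into a multiple of $W_n$ by truncating Taylor expansions, one scale at a time.

\emph{Step 1: the measure.} Let $J=\lfloor\log_2n\rfloor$. For $0\le j\le J$ put
$$
y_j=n2^{-j},\qquad a_j=y_j^{1/r},\qquad \zeta_j=(\delta_0-\delta_{a_j})/y_j .
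$$
Define a linear map $\Lambda$ from polynomials of degree at most $n$ in $z_0,\dots,z_J$ to measures on $\R^n$ by
$$
\Lambda(z_{j_1}\cdots z_{j_k})=\operatorname{Sym}\big(\zeta_{j_1}\otimes\dots\otimes\zeta_{j_k}\otimes\delta_0^{\otimes(n-k)}\big),
$$
where $\operatorname{Sym}$ averages over all permutations of the coordinates. The mass of $\Lambda U$ is $U(0)$. An atom of $\Lambda U$ has at most $\deg_{z_j}U$ coordinates equal to $a_j$.

Let $\kappa\le1/6$ be a small constant, to be fixed below. Take $Q$ from Lemma~\ref{poly} with $N=\lfloor\kappa n\rfloor$. Set $U_0=Q(z_0)$ and
$$
U_j=\sum_{\substack{0\le k_i\le2^i\\ (i<j)}}Q^{(k_0+\dots+k_{j-1})}(z_j)\prod_{i<j}\frac{(z_i-z_{i+1})^{k_i}}{k_i!}\qquad(1\le j\le J).
$$
These polynomials have degree at most $n$, and $\mu_0=\Lambda U_J$ has mass one. For $j<J$ we have $\deg_{z_j}U_J\le\frac32\,2^j$, and also $n<2^{J+1}$. So for each $j\le J$, an atom of $\mu_0$ has at most $3\cdot2^j$ coordinates that are $\ge a_j$. It follows that $\mu_0$ is supported in $3W_n$.

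Expand the derivatives of $Q$ at $0$, and use $\|\zeta_j\|_{TV}=2/y_j$ and $\sum_j1/y_j\le2$. This gives
\begin{equation}\label{TV}
\|\mu_0\|_{TV}\le\sum_k|Q^{(k)}(0)|\frac{12^k}{k!}\le2\max_{|z|=24}|Q(z)|\le C^n .
\end{equation}

\emph{Step 2: the truncation errors.} Fix $0<t\le1/4$ and put $\tau_j=(1-e^{-ty_j})/y_j$. For the norm $\|\cdot\|_t$ on the line, $\zeta_j-\tau_j\delta_0$ is orthogonal to $\delta_0$, and its squared norm is $(1-e^{-2ty_j})/y_j^2\le2^{j+1}t/n$. Hence $\Lambda\prod_{i\le k}(z_{j_i}-\tau_{j_i})$ is an average of $\binom nk$ mutually orthogonal measures, as in Hoeffding's computation of the variance of a $U$-statistic \cite{Hoe}. It is orthogonal to $\delta_0$ if $k\ge1$. Since $\binom nk\ge(n/k)^k$,
\begin{equation}\label{chaos}
\Big\|\Lambda\prod_{i=1}^k(z_{j_i}-\tau_{j_i})\Big\|_t\le\prod_{i=1}^k\frac{\sqrt{2^{j_i+1}tk}}{n}.
\end{equation}

Let $b$ be the least index with $y_b\le t^{-3/4}$; it exists because $y_J<2$. For $j\ge b$ we have $ty_j\le1$, so $t/2\le\tau_j\le t$. Moreover,
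\begin{equation}\label{drift}
|\tau_i-\tau_{i+1}|=\frac{(1-e^{-ty_i/2})^2}{y_i}\le
\begin{cases}2^i\sqrt t/n&\text{if }i\ge b,\\ 2^i/n&\text{if }i<b.\end{cases}
\end{equation}
For $j\ge b$, consider multi-indices $\mathbf k=(k_0,\dots,k_j)$ with $k_i\le2^i$ for all $i<b$, and put
$$
T_{\mathbf k}=Q^{(|\mathbf k|)}(\tau_j)\,\frac{(z_j-\tau_j)^{k_j}}{k_j!}\prod_{i<j}\frac{(z_i-z_{i+1})^{k_i}}{k_i!}.
$$
Let $k=|\mathbf k|$ and $\bar k=\max(k,2^j)$. Write
$$z_i-z_{i+1}=(z_i-\tau_i)-(z_{i+1}-\tau_{i+1})+(\tau_i-\tau_{i+1})$$
and expand. At most $2^b-1$ factors have $i<b$, so \eqref{chaos} and \eqref{drift} yield
$$
\|\Lambda T_{\mathbf k}\|_t\le t^{-(2^b-1)/2}\,|Q^{(k)}(\tau_j)|\prod_{i\le j}\frac1{k_i!}\Big(\frac{5\sqrt{2^it\bar k}}{n}\Big)^{k_i}.
$$
Put $\varepsilon=\kappa\min(1,N\sqrt t)$. By the multinomial theorem and \eqref{Qb},
\begin{equation}\label{layer}
\sum_{|\mathbf k|=k}\|\Lambda T_{\mathbf k}\|_t\le CD\,\frac{(C\varepsilon\bar k)^k}{k!},\qquad D=t^{-(2^b-1)/2}e^{-cNt^{2/3}},
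\end{equation}
with constants independent of $\kappa$.

By Taylor's formula, for $j>b$ the difference $U_{j-1}-U_j$ is the sum of the $T_{\mathbf k}$ with $k_i\le2^i$ for $i<j-1$, with $k_{j-1}>2^{j-1}$, and with $k_j$ arbitrary. In these terms $\bar k\le2k$. Thus, if $\kappa$ is small,
\begin{equation}\label{tele}
\|\mu_0-\Lambda U_b\|_t\le CD\sum_{j\ge1}\sum_{k>2^{j-1}}(C\varepsilon)^k\le CD\varepsilon^2 .
\end{equation}
Similarly, $U_b$ is the sum of all the $T_{\mathbf k}$ with $j=b$.

\emph{Step 3: three ranges of $t$.} Suppose first that $b=0$. Then $D\le1$. By \eqref{layer}, $\Lambda U_0$ is $Q(\tau_0)\delta_0$ plus a measure orthogonal to $\delta_0$ of norm at most $C\varepsilon$. By \eqref{tele} and \eqref{Qa},
$$
\|\mu_0\|_t^2\le Q(\tau_0)^2+C\varepsilon^2\le1-(c-C\kappa^2)\min(1,N^2t).
$$
We now fix $\kappa$ so small that, in addition, $c-C\kappa^2>0$.

Suppose next that $b\ge1$. Then $2^b<2nt^{3/4}$, and in particular $nt^{2/3}>n^{1/9}$. By \eqref{layer} and \eqref{tele},
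$$
\|\mu_0\|_t\le CDe^{C2^b}\le C\exp\big(Cnt^{3/4}\log(1/t)-cnt^{2/3}\big).
$$
For a suitable constant $t_0\le1/4$ and large $n$, this is at most $1/2$ whenever $t\le t_0$.

Finally, let $\nu$ be the uniform probability measure on $[0,L]^n$ and put $\mu=\mu_0*\nu$. We always have $\|\mu\|_t\le\|\mu_0\|_t$. For $t\ge t_0$, \eqref{TV} gives
$$
\|\mu\|_t\le C^n\Big(\frac1L\int_\R e^{-t_0|u|^r}du\Big)^{n/2}\le\frac12,
$$
provided the constant $L$ is large enough. Hence $\|\mu\|_t^2\le1-c\min(1,n^2t)$ for all $t>0$, and \eqref{subord} gives $I_p(\mu,d_r)\ge cn^{2\beta}$. Since every $v_k\ge1$, the measure $\mu$ is supported in $(3+L)W_n$. Rescaling finishes the proof.
\end{proof}

For the upper bound we use the norm dual to $\|\cdot\|_t$. Let $H_t$ be the Hilbert space of functions $\phi(x)=\int_\R e^{ix\xi}f(\xi)\varrho_t(\xi)d\xi$, with norm $\|f\|_{L^2(\varrho_t)}$. Then $k_t$ is a unit vector, orthogonal to every $\phi$ with $\phi(0)=0$. By Cauchy--Schwarz,
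\begin{equation}\label{dual}
\Big|\int\Phi\,dh\Big|\le\|\Phi\|_{H_t^{\otimes n}}\|h\|_t
\end{equation}
for every signed measure $h$ on $\R^n$.

As $r<2$, we have $\varrho_1(\xi)\ge c(1+|\xi|)^{-1-r}$ (see \cite{Zol}). By scaling, $1/\varrho_u(\xi)\le C(u^{1/r}+|\xi|^{1+r}/u)$. Also $\|\psi(\cdot/a)\|_{H_t}^2=(2\pi)^{-2}\int|\widehat\psi|^2/\varrho_u$ for $u=ta^r$. So Plancherel's theorem shows that every $\psi\in C^2$ supported in $[-3,3]$ satisfies
\begin{equation}\label{bump}
\|\psi(\cdot/a)\|_{H_t}\le C\|\psi\|_{C^2}\,(ta^r)^{-1/2}(1+ta^r).
\end{equation}

The next lemma replaces $k_t(x)$ by a polynomial in $t$ whose degree depends on $x$. It rests on the known fact that $e^{-Yt}$ is well approximated on a bounded interval by polynomials of degree slightly larger than $\sqrt Y$; see \cite{SV}.

\begin{lemma}\label{phi}
There are functions $\phi_t$ on $\R$, $0\le t\le1$, with $\phi_0\equiv1$, $\phi_t(0)=1$ and $\|\phi_t-k_t\|_{H_t}\le C\sqrt t$ for $t>0$, such that
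$$
\partial_t\phi_t(x)=\sum_\sigma P_\sigma(t)\psi_\sigma(x).
$$
Here $\sigma=(j,l)$ ranges over $j\ge1$, $l\in\mathbb Z$, and the series converges absolutely and locally uniformly. Each $P_\sigma$ is a polynomial of degree at most $2^{j\gamma}$ with $|P_\sigma|\le1$ on $[0,1]$. Each $\psi_\sigma$ vanishes for $|x|\le2^j/4$, and
\begin{equation}\label{psi}
\|\psi_\sigma\|_{H_t}\le C(1+|l|)^{-2}\,t^{-1/2}\,2^{jr/2}(1+t2^{jr}).
\end{equation}
\end{lemma}

\begin{proof}
For $j\in\mathbb Z$ and $1/2\le|u|\le2$ put $f_j(t,u)=\exp(-t2^{jr}|u|^r)$. Its $u$-derivatives of order at most $4$ are bounded uniformly in $j$ and $t\ge0$.

Let $j\ge1$ and $t=1-\cos\theta$. On the strip $|\operatorname{Im}\theta|\le2^{-jr/2}$ we have $\operatorname{Re}t\ge-2^{-jr}$, so there these derivatives are at most $C2^{4jr}$. Their $k$-th Fourier coefficients in $\theta$ are therefore at most $C2^{4jr}\exp(-|k|2^{-jr/2})$. Truncating the Fourier series at $|k|\le2^{j\gamma}$ gives a polynomial $R_j(t,u)$ in $t$ of degree at most $2^{j\gamma}$. Because $\gamma>r/2$,
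$$
\|f_j(t,\cdot)-R_j(t,\cdot)\|_{C^4}\le C2^{-4j}\qquad(0\le t\le1).
$$
Put $R_j=0$ for $j\le0$.

Choose a smooth $\eta$ supported in $1/2\le|u|\le2$ with $\sum_{j\in\mathbb Z}\eta(2^{-j}x)=1$ for $x\ne0$, and define
$$
\phi_t(x)=1-\sum_{j\ge1}\eta(2^{-j}x)|x|^r\int_0^tR_j(s,2^{-j}x)\,ds .
$$
Then
$$
\phi_t(x)-k_t(x)=\sum_{j\in\mathbb Z}\eta(2^{-j}x)|x|^r\int_0^t(f_j-R_j)(s,2^{-j}x)\,ds .
$$
By \eqref{bump}, the $j$-th term has norm at most $C\sqrt t\,2^{jr/2}(1+2^{jr})\min(1,2^{-4j})$. These bounds sum to at most $C\sqrt t$.

The functions $-\eta(u)|u|^rR_j(t,u)$ are uniformly bounded in $C^4$. So their Fourier series on $[-\pi,\pi]$ can be written as $\sum_lC(1+|l|)^{-4}P_{j,l}(t)e^{ilu}$, with $P_{j,l}$ as in the statement. Take a smooth $\tilde\eta$ supported in $1/4\le|u|\le3$ and equal to $1$ on the support of $\eta$. Set
$$
\psi_{j,l}(x)=C(1+|l|)^{-4}\,2^{jr}\,\tilde\eta(2^{-j}x)\,e^{il2^{-j}x}.
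$$
Now \eqref{psi} follows from \eqref{bump}.
\end{proof}

We also need two classical inequalities of Jackson and Bernstein type. For $a>-1$ and $b\ge0$ let $\|f\|_{a,b}^2=\int_0^1|f|^2t^a(1-t)^bdt$. For real $s$, let $A_s^{a,b}(f)$ be the distance in this norm from $f$ to the polynomials of degree less than $s$. If $s\le0$, only the zero polynomial is allowed.

\begin{lemma}\label{jacobi}
For every polynomial $f$ and every $s>0$,
\begin{align}
A_s^{a,b}(f)&\le s^{-1}A_{s-1}^{a+1,b+1}(f'),\label{jackson}\\
\|f'\|_{a+1,b+1}^2&\le s(s+a+b+1)\|f\|_{a,b}^2+A_{s-1}^{a+1,b+1}(f')^2 .\label{bernstein}
\end{align}
\end{lemma}

\begin{proof}
Expand $f=\sum f_k\pi_k$ in the Jacobi polynomials orthonormal for $\|\cdot\|_{a,b}$. The derivatives $\pi_k'$ are orthogonal for $\|\cdot\|_{a+1,b+1}$, with squared norms $k(k+a+b+1)$; see \cite[Chapter IV]{Sze}. Hence $A_s^{a,b}(f)^2=\sum_{k\ge s}|f_k|^2$ and $A_{s-1}^{a+1,b+1}(f')^2=\sum_{k\ge s}k(k+a+b+1)|f_k|^2$. Both claims follow.
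\end{proof}

\begin{proof}[Proof of Proposition~\ref{upper}]
We may assume $0\in X$. Let $\mu$ be a signed measure of mass one on $X$, and put
$$
h=\mu-\delta_0,\qquad f(t)=\int e^{-t\|x\|_r^r}dh(x),\qquad \mathcal N^2=\int_0^\infty\|h\|_t^2\,t^{-1-\beta}dt .
$$
Here $\mathcal N$ is finite, because $h$ has mass zero and so $\|h\|_t^2=O(\min(t,1))$. By \eqref{subord},
$$
I_p(\mu,d_r)=c_\beta\Big(-2\int_0^\infty f(t)\,t^{-1-\beta}dt-\mathcal N^2\Big).
$$
Maximizing over $\mathcal N$, we see that it is enough to prove
\begin{equation}\label{goal}
\int_0^\infty|f(t)|\,t^{-1-\beta}dt\le Cn^\beta\mathcal N .
\end{equation}

We compare $f$ with $F(t)=\int\prod_i\phi_t(x_i)\,dh(x)$, and show that $F$ behaves like a polynomial of degree $Cn$. To do so we differentiate repeatedly. Each differentiation selects a new coordinate, and we stop once the selected coordinates are small in the sense of \eqref{hyp}.

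\emph{Step 1: the stopping rule.} For a word $w=(\sigma_1,\dots,\sigma_m)$ with letters $\sigma_k=(j_k,l_k)$, let
$$
\Phi_w(t,x)=\sum_{i_1,\dots,i_m\text{ distinct}}\ \prod_{k=1}^m\psi_{\sigma_k}(x_{i_k})\prod_{i\notin\{i_1,\dots,i_m\}}\phi_t(x_i),
$$
and $F_w(t)=\int\Phi_w(t,x)\,dh(x)$. As $X$ is bounded, each $F_w$ is a polynomial. We have $F_\emptyset=F$ and $F(0)=0$, while $F_w=0$ if $m>n$. By Lemma~\ref{phi},
\begin{equation}\label{deriv}
F_w'=\sum_\sigma P_\sigma F_{w\sigma},
\end{equation}
uniformly on $[0,1]$. Put $\wt(w)=\sum_k2^{j_k\gamma}$. Call a word of length $m\ge1$ \emph{light} if $\wt(w)\le4mv_m^\gamma$.

We claim that $\wt(w)\le4n$ whenever $F_w\neq0$ and no proper initial segment of $w$ is light. Indeed, there are then $x\in X$ and distinct indices $i_k$ with $2^{j_k}\le4|x_{i_k}|$. Let $m_0$ be the integer given by \eqref{hyp} for this $x$. If $m>m_0$, the initial segment of length $m_0$ would be light. So $m\le m_0$, and $\wt(w)\le4m_0v_{m_0}^\gamma\le4n$.

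\emph{Step 2: the light words.} The function $\Phi_w(t,\cdot)$ is the coefficient of $z_1\cdots z_m$ in $(\phi_t+\sum_kz_k\psi_{\sigma_k})^{\otimes n}$. On the torus $|z_k|\,\|\psi_{\sigma_k}\|_{H_t}=(nm)^{-1/2}$, orthogonality to $k_t$ gives
$$
\Big\|\phi_t+\sum_kz_k\psi_{\sigma_k}\Big\|_{H_t}^2\le1+Ct+\frac{2m}n .
$$
By Cauchy's formula and \eqref{dual},
$$
|F_w(t)|\le\|h\|_t\,e^{Cnt+m}\prod_{k=1}^m\big(\sqrt{nm}\,\|\psi_{\sigma_k}\|_{H_t}\big).
$$
In the same way $|F(t)|\le e^{Cnt}\|h\|_t$.

Now let $w$ be light. We have $1+u\le C\exp(u^{\gamma/r})$ for $u\ge0$, and
$$
\sum_k(t2^{j_kr})^{\gamma/r}\le4m(nt/m)^{\gamma/r}\le4m+4nt .
$$
So \eqref{psi} yields, for a constant $C_1$,
$$
t^{m/2}|F_w(t)|\le\|h\|_t\,e^{C_1nt}(Cn)^m\prod_{k=1}^m\frac{(2^{j_k}/v_m)^{r/2}}{(1+|l_k|)^2}.
$$
We take $C_1$ so large that also $|F(t)|\le e^{C_1nt}\|h\|_t$. Set $B=2C_1n$; then $e^{2C_1nt}(1-t)^B\le1$ on $[0,1]$.

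A light word satisfies $1\le e^{4m}\prod_k\exp(-(2^{j_k}/v_m)^\gamma)$. Furthermore, $\sum_j(2^j/v)^{r/2}\exp(-(2^j/v)^\gamma)\le C$ uniformly in $v>0$. Summing over each letter separately, we get a constant $C_2$ such that
\begin{equation}\label{light}
\sum_{w\text{ light of length }m}\|F_w\|_{m-1-\beta,\,B+m}\le(C_2n)^m\mathcal N .
\end{equation}

\emph{Step 3: approximation of $F'$.} Let $N=\max(16,4C_2)\,n$. For a word of length $m\ge1$ put
$$
e(w)=A_{N-2\wt(w)}^{m-1-\beta,\,B+m}(F_w).
$$
Multiplication by $P_\sigma$ does not increase the norms $\|\cdot\|_{a,b}$, and it raises degrees by at most $2^{j\gamma}$. Hence \eqref{deriv} gives $A_N^{-\beta,B+1}(F')\le\sum_\sigma e(\sigma)$. If $\wt(w)\le4n$, then $N-2\wt(w)\ge N/2$, and \eqref{jackson} with \eqref{deriv} gives
$$
e(w)\le\frac2N\sum_\sigma e(w\sigma).
$$
Apply this inequality repeatedly to every nonzero term whose word is not light. Step~1 shows that this is always allowed. The process ends because $F_w=0$ for words longer than $n$. By \eqref{light},
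\begin{equation}\label{approx}
A_N^{-\beta,B+1}(F')\le\sum_{m\ge1}(2/N)^{m-1}(C_2n)^m\mathcal N\le N\mathcal N .
\end{equation}

\emph{Step 4: proof of \eqref{goal}.} By \eqref{approx} there is a polynomial $G$ with $G(0)=0$, $\deg(F-G)<N+1$ and $\|G'\|_{-\beta,B+1}\le N\mathcal N$. The weight $t^{-\beta}(1-t)^{B+1}$ is decreasing, so Hardy's inequality gives $\|G/t\|_{-\beta,B+1}\le2N\mathcal N$. Since $t(G/t)'=G'-G/t$, we get $\|(G/t)'\|_{2-\beta,B+1}\le3N\mathcal N$.

Thus the polynomial $g=F/t$ satisfies $A_{N-1}^{2-\beta,B+1}(g')\le3N\mathcal N$. It also satisfies $\|g\|_{1-\beta,B}\le\mathcal N$, by Step~2. So \eqref{bernstein} gives $\|g'\|_{2-\beta,B+1}\le Cn\mathcal N$.

Let $\delta=1/(2n^2)$, and note that $(1-t)^{B+1}\ge c$ on $[0,\delta]$. Integrate $|g|$ by parts against the derivative of $(1-t/\delta)t^{1-\beta}$, and then use Cauchy--Schwarz. We obtain
\begin{align*}
(1-\beta)\int_0^\delta|F|\,t^{-1-\beta}dt
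&\le\frac2\delta\int_0^\delta|g|\,t^{1-\beta}dt+\int_0^\delta|g'|\,t^{1-\beta}dt\\
&\le C\big(\delta^{-\beta/2}+n\delta^{(1-\beta)/2}\big)\mathcal N\le Cn^\beta\mathcal N .
\end{align*}
For $t\le\delta$ we have
$$\|\phi_t^{\otimes n}-k_t^{\otimes n}\|^2_{H_t^{\otimes n}}=(1+\|\phi_t-k_t\|_{H_t}^2)^n-1\le Cnt.$$
By \eqref{dual} and Cauchy--Schwarz,
$$
\int_0^\delta|f-F|\,t^{-1-\beta}dt\le C\sqrt n\,\delta^{(1-\beta)/2}\mathcal N\le Cn^\beta\mathcal N .
$$
Finally $|f(t)|\le\|h\|_t$, so $\int_\delta^\infty|f|\,t^{-1-\beta}dt\le C\delta^{-\beta/2}\mathcal N$. These three estimates prove \eqref{goal}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
By homogeneity we may assume $\|(v_k)\|_E=1$. We must then show that $M_p(B_E,d_r)\asymp n^{2\beta}$. Since $W_n\subset B_E$, the lower bound is Proposition~\ref{lower}.

For the upper bound, recall that a nonnegative vector $x$ weakly majorizes a nonnegative vector $y$ if $\sum_{k\le m}x_k^*\ge\sum_{k\le m}y_k^*$ for all $m$. This relation is preserved when an increasing convex function is applied to the coordinates, and it implies $\|x\|_E\ge\|y\|_E$; see \cite[Chapters II and IV]{Bha}.

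Let $x\in B_E$. The function $u\mapsto u^{1/\gamma}$ is convex, so $(|x_k|^\gamma)$ cannot weakly majorize $((2v_k)^\gamma)$. Hence for some $m$,
$$
\sum_{k\le m}(x_k^*)^\gamma\le2^\gamma\sum_{k\le m}v_k^\gamma\le Cm\,v_m^\gamma,
$$
where we used $\gamma<r$. So Proposition~\ref{upper} applies to $cB_E$.
\end{proof}

Taking $n=1$ and $r$ close to $2$, we recover the fact that $\mathfrak m_p<\infty$ for $0<p<2$.

\subsection{Energy integrals for the Euclidean distance}

For $r=2$, the width bound of \cite{CGP} turns out to be sharp on every symmetric space.

\begin{theorem}\label{euclid}
Let $0<p<2$ and $u_k=\sqrt{\log(en/k)}$. For every symmetric space $E=(\R^n,\|\cdot\|_E)$,
$$
M_p(B_E,d_2)^{1/p}\asymp\|(u_k)_{k=1}^n\|_{E'} .
$$
\end{theorem}

Let $\lambda$ be the uniform probability measure on $S^{n-1}$, and put $\Omega(s)=\int\cos(s\theta_1)\,d\lambda(\theta)$.

\begin{lemma}\label{bessel}
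If $n$ is large, then $|\Omega(s)|\le(1+s^2/n^2)^{-n/5}$ for all $s\ge0$.
\end{lemma}

\begin{proof}
Let $a=n/2-1$. We use the following standard facts from \cite{Wat}:
$$
\Omega(s)=\Gamma(a+1)(2/s)^aJ_a(s)=\prod_k(1-s^2/j_{a,k}^2),
$$
where $|J_a|\le1$, $j_{a,k}>a$ and $\sum_kj_{a,k}^{-2}=1/(2n)$. For $s\le a$ the product gives $0\le\Omega(s)\le e^{-s^2/(2n)}$. For $s\ge a$ and large $n$, Stirling's formula gives $|\Omega(s)|\le(4a/(5s))^a\le(1+s^2/n^2)^{-a/2}$. Each bound implies the claim in its range.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{euclid}]
Let $G$ be a standard Gaussian vector. By \cite[Lemma 2.7]{CGP},
$$
M_p(B_E,d_2)\le\mathfrak m_p\,\mathbb E\|G\|_{E'}^p\big/\mathbb E|G_1|^p .
$$
The variable $S=\frac1n\sum_ie^{G_i^2/4}$ is at least $1$ and has mean $\sqrt2$. Also $(G_k^*)^2\le4\log(nS/k)\le4Su_k^2$. So $\mathbb E\|G\|_{E'}^2\le4\sqrt2\,\|u\|_{E'}^2$, which proves the upper bound.

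For the lower bound choose $x\in B_E$ with $x_1\ge\dots\ge x_n\ge0$ and $\sum x_ku_k=\|u\|_{E'}$. A two-point measure gives
\begin{equation}\label{twopoint}
M_p(B_E,d_2)\ge x_1^p/2 .
\end{equation}
This settles bounded $n$, so let $n$ be large. For a compactly supported $\mu$ of mass one put
$$
S_\mu(t)=\int|\widehat\mu(t\sqrt n\,\theta)|^2d\lambda(\theta)=\iint\Omega(t\sqrt n\|y-y'\|_2)\,d\mu(y)d\mu(y').
$$
The integral $\int_0^\infty(1-\cos ts)t^{-1-p}dt$ is a constant multiple of $|s|^p$, and $\int|\sqrt n\theta_1|^pd\lambda\le1$. Therefore
\begin{equation}\label{sphere}
I_p(\mu,d_2)=c_{n,p}\int_0^\infty(1-S_\mu(t))\,t^{-1-p}dt,\qquad c_{n,p}\ge c .
\end{equation}

We first build a probability measure $\nu$ for which $S_\nu$ decays. For $1\le k\le n/2$ choose disjoint sets of $m_k=\lceil\frac14\sqrt{n/k}\,\rceil$ coordinates; this is possible since $\sum m_k\le n$. Put $L_k=\log(2m_k)$, so that $cu_k^2\le L_k\le m_k$. Let $Z_{k,l}$, $l\ge1$, be independent and uniform on the $2m_k$ vectors $\pm e_i$ with $i$ in the $k$-th set. Put $Y_k=\sum_l4^{-l}Z_{k,l}$, and let $\nu$ be the law of $\sum_kx_kY_k$. By symmetry and convexity, $\nu$ is supported in $\frac13B_E$.

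Let primes denote independent copies, and put $D_k=\|Y_k-Y_k'\|_2$. Since $\sum L_k\le n$, Lemma~\ref{bessel} and the concavity of the logarithm give
$$
S_\nu(t)\le\mathbb E\Big(1+\frac{t^2}n\sum_kx_k^2D_k^2\Big)^{-n/5}\le\prod_k\mathbb E\Big(1+\frac{t^2x_k^2D_k^2}{L_k}\Big)^{-L_k/5}.
$$
Fix $k$ and write $L=L_k$. Let $T+1$ be the first $l$ with $Z_{k,l}\ne Z_{k,l}'$. Then $D_k\ge(\sqrt2-\frac23)4^{-T-1}\ge4^{-T}/8$. For $y\ge1$,
$$
\mathbb P(e^{TL}>y)\le\min(1/2,1/y)\le\tfrac34y^{-1/4}.
$$
Put $V=(1+t^2x_k^2/(64L))^{L/5}$. As $16^{1/5}\le e$, the $k$-th factor above is at most
$$
V^{-1}\mathbb E\min(V,e^{TL})\le V^{-1}\Big(1+\int_1^V\tfrac34y^{-1/4}dy\Big)=V^{-1/4}.
$$
Let $b$ be the nonincreasing step function on $(0,\infty)$ that takes, for each $k$, the value $x_k/(8\sqrt{L_k})$ on an interval of length $L_k/20$, and vanishes elsewhere. We have shown that
$$
S_\nu(t)\le\exp\Big(-\int_0^\infty\log(1+t^2b(s)^2)\,ds\Big)\le\prod_{j\ge1}(1+t^2b(j)^2)^{-1}.
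$$
Moreover, $\omega=\sum_{j\ge1}b(j)$ satisfies
\begin{equation}\label{omega}
\omega+x_1\ge\int_0^\infty b\ge c\sum_{k\le n/2}x_ku_k\ge c\|u\|_{E'} .
\end{equation}

If $\omega=0$ we are done, by \eqref{twopoint}. Otherwise consider the even real polynomial
$$
R(t)=\frac1{\omega t}\operatorname{Im}\prod_{j\ge1}(1+itb(j)).
$$
We have $R(0)=1$. The argument of the product is $\sum_j\arctan(tb(j))\le\omega t$, so $R(t)^2S_\nu(t)\le\min(1,(\omega t)^{-2})$.

Let $\varphi$ be a smooth probability density supported in $\frac12B_E$. Since $R$ is even, $R(\sqrt{-\Delta/n})$ is a differential operator. Applied to $\nu*\varphi$, it gives the density of a signed measure $\mu$ of mass one on $B_E$, with $S_\mu(t)\le\min(1,(\omega t)^{-2})$. By \eqref{sphere}, $I_p(\mu,d_2)\ge c\,\omega^p$. Together with \eqref{twopoint} and \eqref{omega}, this completes the proof.
\end{proof}

\subsection{Energy integrals on the balls $B_q^n$}

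Evaluating the norms in Theorems~\ref{main} and \ref{euclid} for $E=\ell_q^n$ gives the full table.

\begin{corollary}\label{balls}
Let $1\le q\le\infty$, $1\le r\le2$, $0<p<r$ and $n\ge2$. Up to constants depending only on $p$, $q$ and $r$, the quantity $M_p(B_q^n,d_r)^{1/p}$ equals
$$
\Theta_{q,r}(n)=
\begin{cases}
n^{2/r-1/q}&\text{if }q<r<2,\\
(n/\log n)^{1/r}&\text{if }q=r<2,\\
n^{1/r}&\text{if }r<2,\ q>r,\\
\sqrt{\log n}&\text{if }r=2,\ q=1,\\
n^{1/q'}&\text{if }r=2,\ q>1.
\end{cases}
$$
\end{corollary}

For $r<2$, the bound of \cite[Lemma 2.7]{CGP} is a constant times $\mathbb E\|\xi\|_{q'}^p$, where $\xi$ has independent $r$-stable coordinates. This is at least $\mathbb E\|\xi\|_\infty^p\asymp n^{p/r}$. So the width bound fails to be sharp for every $r<2$, in contrast with Theorem~\ref{euclid}.

The remaining exponents are elementary, and need no symmetry. For $r=1$, compare \cite[Section 4]{NW}.

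\begin{proposition}\label{endpoint}
Let $1\le r<2$, and let $K\subset\R^n$ be compact and convex with nonempty interior. If $w_i$ is its width in the direction $e_i$, then
$$
M_r(K,d_r)=\mathfrak m_r\sum_{i=1}^n(w_i/2)^r .
$$
If $n\ge2$ and $p>r$, then $M_p(K,d_r)=\infty$.
\end{proposition}

\begin{proof}
The energy $I_r(\mu,d_r)$ is the sum of the $r$-energies of the $n$ marginals of $\mu$. This gives the upper bound. For the reverse inequality it suffices to realize any finitely supported marginals of mass one that lie inside the open coordinate projections of $K$.

Fix interior points $x,y$ of $K$ and an index $i$. Put $x^l=x+\frac lL(y-x)$ and $s=(y_i-x_i)/L$. For large $L$, the measure $\sum_{l=0}^{L-1}(\delta_{x^l+se_i}-\delta_{x^l})$ is supported in $K$. Its $i$-th marginal is $\delta_{y_i}-\delta_{x_i}$, and its other marginals vanish. Adding linear combinations of such measures to $\delta_x$ produces the required marginals.

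If $p>r$, put alternating signs on the vertices of a small coordinate square of side $s$ in $K$. This measure has mass zero and energy $4s^p(2^{p/r}-2)>0$. Adding large multiples of it to $\delta_x$ makes the energy unbounded.
\end{proof}

In particular $M_r(B_q^n,d_r)=\mathfrak m_rn$ for every $q$, so the phase transition disappears at $p=r$. For $r=2$ and $p\ge2$ the energy is infinite, as noted in \cite{CGP}.

\subsection{Embeddings into Hilbert spheres}

The \emph{Schoenberg radius} of a metric space is the least $R$ for which it embeds isometrically in a sphere of radius $R$ in Hilbert space.

\begin{theorem}\label{radius}
Let $1\le r\le2$ and $0<\alpha<r/2$, and let $E=(\R^n,\|\cdot\|_E)$ be symmetric. Up to constants depending only on $\alpha$ and $r$, the Schoenberg radius of $(B_E,d_r^\alpha)$ equals
$$
n^{\alpha/r}\big\|(k^{-1/r})\big\|_E^{-\alpha}\ \text{ if }r<2,\qquad
\big\|\big(\sqrt{\log(en/k)}\big)\big\|_{E'}^{\alpha}\ \text{ if }r=2 .
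$$
For $B_q^n$ it has order $\Theta_{q,r}(n)^\alpha$. At the endpoint $\alpha=r/2<1$, the radius of $(B_q^n,d_r^\alpha)$ is exactly $\sqrt{\mathfrak m_rn/2}$.
\end{theorem}

\begin{proof}
We recall why the radius of $(K,d_r^\alpha)$ is $\sqrt{M_{2\alpha}(K,d_r)/2}$. For the Euclidean distance this relation is due to Alexander and Stolarsky \cite{AS}; see also \cite[Theorem 2.12]{CGP}.

An embedding in the sphere of radius $R$ must have Gram kernel $R^2-\frac12d_r^{2\alpha}$, and it exists exactly when this kernel is positive semidefinite. That is, it exists exactly when $I_{2\alpha}(\mu,d_r)\le2R^2\mu(K)^2$ for all finitely supported $\mu$. By homogeneity and continuity it is enough to test measures of mass one. By discretization, the condition then reads $M_{2\alpha}(K,d_r)\le2R^2$.

Now apply Theorems~\ref{main} and \ref{euclid}, Corollary~\ref{balls} and Proposition~\ref{endpoint}.
\end{proof}

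\begin{thebibliography}{99}

\bibitem{AS} R. Alexander and K. B. Stolarsky, \emph{Extremal problems of distance geometry related to energy integrals}, Trans. Amer. Math. Soc. 193 (1974), 1--31.

\bibitem{Bha} R. Bhatia, \emph{Matrix Analysis}, Springer, 1997.

\bibitem{Bjo} G. Bj\"orck, \emph{Distributions of positive mass, which maximize a certain generalized energy integral}, Ark. Mat. 3 (1956), 255--269.

\bibitem{CGP} D. Carando, D. Galicer and D. Pinasco, \emph{Energy integrals and metric embedding theory}, arXiv:1312.0678.

\bibitem{Fin} S. Finch, \emph{When positivity matters: maximal distance integrals on curves and surfaces}, arXiv:2611.31045.

\bibitem{HNW} A. Hinrichs, P. Nickolas and R. Wolf, \emph{A note on the metric geometry of the unit ball}, Math. Z. 268 (2011), 887--896.

\bibitem{Hoe} W. Hoeffding, \emph{A class of statistics with asymptotically normal distribution}, Ann. Math. Statist. 19 (1948), 293--325.

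\bibitem{Ing} A. E. Ingham, \emph{A note on Fourier transforms}, J. London Math. Soc. 9 (1934), 29--32.

\bibitem{Mec} M. W. Meckes, \emph{On the magnitude and intrinsic volumes of a convex body in Euclidean space}, arXiv:1904.08923.

\bibitem{NW} P. Nickolas and R. Wolf, \emph{Finite quasihypermetric spaces}, arXiv:0902.4483.

\bibitem{RW} E. Roff and S. Willerton, \emph{The microscopic weighting on a metric space}, arXiv:2607.05349.

\bibitem{SV} S. Sachdeva and N. K. Vishnoi, \emph{Faster algorithms via approximation theory}, Found. Trends Theor. Comput. Sci. 9 (2014), 125--210.

\bibitem{Sch} I. J. Schoenberg, \emph{Metric spaces and positive definite functions}, Trans. Amer. Math. Soc. 44 (1938), 522--536.

\bibitem{Sze} G. Szeg\H{o}, \emph{Orthogonal Polynomials}, 4th ed., Amer. Math. Soc., 1975.

\bibitem{Wat} G. N. Watson, \emph{A Treatise on the Theory of Bessel Functions}, 2nd ed., Cambridge Univ. Press, 1944.

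\bibitem{Zol} V. M. Zolotarev, \emph{One-dimensional Stable Distributions}, Amer. Math. Soc., 1986.

\end{thebibliography}

\end{document}
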